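# Exact scaling transformation and solutions of guaranteed accuracy for quadratic solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two-wave bright solitons in planar $\chi^{(2)}$ media. The two envelope equations are transformed exactly into one semilinear equation with a comparison principle, and the known 'almost exact' solution is identified as a constant approximation to it. For every mismatch we obtain elementary two-sided bounds on the soliton. They give an explicit amplitude–mismatch relation whose error is proved to be *at least eleven times smaller* than that of the known one. We also construct successive approximations to the whole profile, with relative error below $2^{-n-1}$ after $n$ linear steps, *uniformly in the mismatch*.

## I. Introduction

A beam can travel through a quadratic medium without spreading when its fundamental frequency (FF) and second harmonic (SH) components trap each other [1,2]. The envelopes of these solitons enter most further calculations. Even in planar geometry, however, they are known in closed form only at one value of the mismatch $\alpha$ and in the cascading limit.

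Variational estimates with Gaussian profiles [3] were improved by Sukhorukov [4], who noticed that the SH envelope keeps a nearly ${\rm sech}^2$ shape and derived an explicit solution for all $\alpha$. His comparison with numerical profiles indicated amplitude errors below 0.3% for $\alpha>1$ and up to 3% for $\alpha<1$. The equivalence with nonlocal Kerr media later produced solutions adapted to $\alpha\gg1$ and $\alpha\ll1$ [5–7]. On the rigorous side, Lopes proved uniqueness of the planar soliton [8]. Chen and Wang have recently proved uniqueness, nondegeneracy and complete monotonicity in dimensions up to five [9]. These theorems are qualitative. To our knowledge, Ref. [4] remains the best explicit description of the whole planar family, and none of the approximations comes with an error bound.

In this paper we show that the scaling observed in Ref. [4] becomes *exact* once the width parameter is allowed to vary across the beam. This gives a closed-form solution of higher, proven accuracy, and a scheme that reaches any prescribed accuracy for all mismatches at once. The tools are classical: the Riccati substitution, upper and lower solutions [10], quasilinearization [11], and Descartes' rule of signs [12].

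We first derive the transformation and the comparison principle. We then construct the closed-form solution and the successive approximations, and finally discuss the tails and compare with Ref. [4].

## II. One-dimensional solitons

### A. Basic equations and their properties

The normalized FF and SH envelopes satisfy

$$u_{xx}-u+uw=0,\qquad w_{xx}-\alpha w+\tfrac12u^2=0,\qquad \alpha>0. \tag{1}$$

For spatial solitons $\alpha=4$ is exact phase matching. For every $\alpha>0$, Eqs. (1) have exactly one positive solution in $H^1(\mathbb R)^2$ up to translation ([8]; Theorem 1.1 of [9]). This is the soliton, and we center it at $x=0$. Its normalized power and Hamiltonian are combinations, with positive coefficients, of $P_u=\int u^2dx$ and $P_w=\int w^2dx$ [4].

The approximation of Ref. [4] is

$$u=u_m\,{\rm sech}^p\frac xp,\quad w=w_m\,{\rm sech}^2\frac xp,\quad w_m=1+\frac1p,\quad u_m^2=\frac{\alpha w_m^2}{w_m-1},\quad \alpha=\frac4{p^2(p-1)}, \tag{2}$$

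with an exponential tail attached to $w$ when $\alpha<1$. It is exact at $\alpha=1$, where $p=2$. We denote the root $p>1$ of the last relation by $p_S$, and put

$$A=\alpha/4,\qquad k_S=1/p_S,\qquad k_\infty=\min(1,\sqrt A).$$

### B. Exact scaling transformation

Let $k(\theta)$ be an even positive function. Primes denote $d/d\theta$, and

$$v=\tanh\theta,\quad t=v^2,\quad b=1-t,\quad q=1/k,\quad g=k^{3/2}.$$

We define profiles parametrically by

$$x=\int_0^\theta q\,d\theta,\quad u=u_m\exp\Big(-\int_0^\theta qv\,d\theta\Big),\quad w=(1+k)b,\quad u_m^2=\frac{\alpha[1+k(0)]^2}{k(0)}. \tag{3}$$

The constant $k=k_S$ gives Eqs. (2). For any $k$ we have $u_x=-vu$ and $j\equiv v_x=kb$. Hence $u_{xx}/u=v^2-j=1-w$, and *the FF equation holds identically*.

For the SH equation, introduce

$$s=-\frac{w_x}{w}=2vk-\frac{kk'}{1+k},\qquad \rho=\alpha w-w_{xx}. \tag{4}$$

Since $w_{xx}=(s^2-ks')w$,

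$$\alpha w^2-w_x^2-2j\rho=-(1+k)b^2\left[2k^2s'-(1-k)(\alpha-s^2)\right]. \tag{5}$$

Inserting $s$ from Eq. (4) gives

$$2k^2s'-(1-k)(\alpha-s^2)=4C-\frac{k^2(2kk''+k'^2-8vkk')}{1+k}=\frac{4k^4R}{1+k}, \tag{6}$$

where $C=k^3b+(1-k)(tk^2-A)$ and

$$R=Q-\frac{Lg}{3g},\qquad Q=\frac{(1+k)C}{k^4}=(1+q)b+(q^2-1)(t-Aq^2),$$

$$L=\partial_\theta^2-4v\,\partial_\theta=4tb^2\partial_t^2+2b(1-7t)\partial_t .$$

We call $R$ the residual of $k$. Suppose that $k$ lies between positive constants and that $R=0$, i.e.

$$g''-4\tanh\theta\;g'=F(g),\qquad F\equiv3gQ. \tag{7}$$

Then $2j\rho=\alpha w^2-w_x^2$. Differentiating and using $j_x=w_x+2vj$, we get $\rho_x=-2v\rho$. Also $\rho(0)=u_m^2/2$, so $\rho=u^2/2$ everywhere. Both fields decay exponentially. Therefore *Eqs. (3) map such a solution of Eq. (7) onto the exact soliton.*

To construct the solution, we evaluate the residuals of two constants:

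- for $k=k_S$, $R=(1+p_S)(p_S-2)t$;
- for $k=k_\infty$, $R=2b$ if $\alpha\ge4$, and $R=(1+q)(2-q)b$ if $\alpha\le4$.

We have $k_S<k_\infty$ for $\alpha>1$ and $k_S>k_\infty$ for $\alpha<1$. In both cases the smaller constant has $R\le0$ and the larger has $R\ge0$.

Choose $M>0$ exceeding $\partial F/\partial g$ between these constants, and let $\kappa^2=M+4$. The equation $L\psi=M\psi$ has the positive solution

$$\psi=e^{-\kappa\theta}\cosh^2\theta\,(3v^2+3\kappa v+\kappa^2-1).$$

Thus $(M-L)^{-1}$ has the positive elementary kernel

$$\frac{\psi(\theta_>)\,\psi(-\theta_<)\,{\rm sech}^4\tilde\theta}{2\kappa(\kappa^2-1)(\kappa^2-4)},$$

where $\theta_>$ and $\theta_<$ are the larger and smaller of $\theta,\tilde\theta$. The map

$$g\mapsto(M-L)^{-1}[Mg-F(g)] \tag{8}$$

preserves order. Started from the two constants, it generates an increasing and a decreasing sequence by quadratures alone. By dominated convergence, their limits solve Eq. (7). From now on $k$ denotes such a solution; *it lies between $k_S$ and $k_\infty$*, so $k\le1$.

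We need three further properties.

First, $w$ is the convolution of $u^2$ with a positive multiple of $e^{-\sqrt\alpha|x|}$, so it decreases for $x>0$. Together with $\alpha w^2-w_x^2=ju^2>0$, this gives

$$0<s<\sqrt\alpha\qquad(\theta>0). \tag{9}$$

Second, *on $\theta>0$ the function $k$ is nondecreasing for $\alpha>1$ and nonincreasing for $\alpha<1$.* In the range of $k$,

$$C_k=3k^2b+tk(2-3k)+A>0,$$

while $C_t=k^2(1-2k)$ has the sign of $1-\alpha$. Let $\alpha<1$, and suppose that $g'>0$ on a maximal interval. At its left end $g'=0$ and $g''\ge0$, so $C\ge0$ there. Inside the interval $C$ increases, and hence $g''=4vg'+3gQ>0$. The interval is then infinite and $g$ is unbounded, a contradiction. For $\alpha>1$ the same argument applies with the signs reversed.

Third,

$$tk^2\le A. \tag{10}$$

For $\alpha\ge1$ this follows from $k\le k_\infty$. For $\alpha<1$, Eq. (4) gives $s\ge2vk$, and Eq. (9) applies.

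### C. Comparison principle

Let $\hat k>0$ be a $C^2$ trial function on $[0,\theta_*)$ with $\hat k'(0)=0$. Then

$$R[\hat k]\le0\ \Rightarrow\ \hat k\le k,\qquad R[\hat k]\ge0\ \Rightarrow\ \hat k\ge k. \tag{11}$$

For $\theta_*=\infty$ we assume that $\hat k$ is bounded. For finite $\theta_*$ we assume that the asserted inequality holds in the limit $\theta\to\theta_*$.

To prove this, let $R[\hat k]\le0$ and put $D=\ln[(1+\hat k)/(1+k)]$. By Eq. (4), $D'=s/k-\hat s/\hat k$. Suppose that $D>0$ on a maximal interval. At its left end either $\theta=0$, or $D=0$ and $D'\ge0$. In both cases $s\ge\hat s$ there.

With $h(k)=(1-k)/(2k^2)$, Eq. (6) gives

$$(s-\hat s)'\ge[h(k)-h(\hat k)](\alpha-s^2)-h(\hat k)(s+\hat s)(s-\hat s).$$

The first term is positive, because $k<\hat k$, $k\le1$ and $s^2<\alpha$. So $s\ge\hat s$ throughout the interval, and

$$D'\ge s(1/k-1/\hat k)>0.$$

Thus $D$ increases up to $\theta_*$, which is excluded when $\theta_*$ is finite. If $\theta_*=\infty$, then $1/k-1/\hat k$ stays away from zero, while $\int s\,d\theta=\int ks\,dx$ diverges. Then $D$ is unbounded, which is also excluded. The second implication follows by reversing the inequalities.

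In particular, the two sequences generated by the map (8) have the same limit. Also, $Q$ is nonincreasing in $A$ for $q\ge1$, so *$k(\theta)$ is nondecreasing in $\alpha$*.

### D. Approximate analytical solution

Write $k=p^{-1}(1+\mu\theta^2+\dots)$, so that $w_m=1+1/p$. At $\theta=0$, Eq. (7) becomes the exact relation

$$\alpha=\frac{4(1+p-\mu)}{p^2(p^2-1)}. \tag{12}$$

Equations (2) correspond to $\mu=0$, and our task is to estimate $\mu$. By Sec. II B, $1<p<2$ for $\alpha>1$, and $p>2$ for $\alpha<1$.

We use trial functions with a prescribed $p>1$, $p\ne2$, and a free $\mu$. We always take $\alpha$ from Eq. (12), so that $R(0)=0$, and we fix $\mu$ by removing the $\theta^2$ term of $R$. We abbreviate $m=-\mu$ and

$$E=Ap^2=\frac{1+p-\mu}{p^2-1},\qquad K=Ap^4=1+p-\mu+E.$$

#### 1. Inner bound

Take $q=py$ with $y=1-\mu t$. Then

$$R=Q-\frac{\mu b(1-7t)}{y}-\frac{5\mu^2tb^2}{y^2}.$$

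The term linear in $t$ vanishes if

$$\mu\,(12+3p-10\mu+2E)=(2-p)(1+p). \tag{13}$$

We choose the root

$$\mu_1=\frac{2(2-p)(1+p)}{a+\sqrt{a^2-4c(2-p)(1+p)}},\qquad a=12+3p+\frac2{p-1},\qquad c=10+\frac2{p^2-1}. \tag{14}$$

At $\mu=(2-p)/5$ the bracket in Eq. (13) equals $5(1+p)+3+2E$. Hence $\mu_1$ lies strictly between $0$ and $(2-p)/5$.

Now $y^2R$ is a polynomial of degree six in $y$ with a double root at $y=1$. Dividing this root out, we find

$$y^2R=-\mu t^2\Big\{(1-\mu)\big[(p+2-8\mu)y^3+(2-7\mu)y^2+(2-6\mu)y+5(1-\mu)\big]+\mu Ky^4\Big\}. \tag{15}$$

For $p<2$ we have $0<\mu<1/5$, and the expression in braces is positive. By Eq. (11), the trial function is a *lower* bound for $k$.

For $p>2$, Eq. (13) gives $(1+m)(p+2+8m)=p^2-2mK$. The expression in braces therefore exceeds $p^2y^3[1-mE(2+y)]$. From $m<(p-2)/5$,

$$4mE<\frac{24}{25}\,\frac{(p-2)(p+\frac12)}{p^2-1}<1.$$

So $R\ge0$ as long as $y\le2$, i.e. for $mt\le1$. If $m\le1$, this is the whole line. If $m>1$, then at $t=1/m$ the trial function has $Aq^2=4E<t$, so it exceeds $k$ there by Eq. (10). In either case it is an *upper* bound for $k$ in the region $mt\le1$.

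#### 2. Outer bound

Let $\tau=-\ln b$ and $\nu=d\ln k/d\tau$. For any trial function,

$$R/b=X+(e^\tau-1)Y,$$

$$X=1+q-Aq^2(q^2-1)-\nu,\qquad Y=(q^2-1)(1-Aq^2)+4\nu-3\nu^2-2\nu_\tau .$$

Let $X_i,Y_i$ be the Taylor coefficients in $\tau$. Our matching condition is $X_1+Y_0=0$. When it holds, the $\tau^2$ coefficient of $R/b$ is $X_2-X_1/2+Y_1$.

*Case $p<2$.* Take $q=pb^\mu$. The matching condition reads

$$\mu\,(9+3p-7\mu+2E)=(2-p)(1+p). \tag{16}$$

At $\mu=(2-p)/5$ the left side exceeds the right. The smallest positive root therefore obeys $\mu_2<(2-p)/5$. It follows that $E>1$, so $\alpha>1$ and $p>1/k_\infty$.

Eliminating $p^2$ by Eq. (16), we obtain $R/b=\mu B\tau^2+O(\tau^3)$, where

$$B=\tfrac12p-2+E+\mu\left(8-\tfrac32p-6\mu-2E\right).$$

Here $B>0$. Indeed, $8-\frac32p-6\mu>0$, and

$$\tfrac12p-2+E-2\mu E>\frac{(2-p)(3-p)}{2(p-1)}-\frac{5\mu}{2(p-1)}>0 .$$

Ordered by increasing exponents, the residual is

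$$R=-(1-\mu)(1-3\mu)+(p^2+E)b^{2\mu}-Kb^{4\mu}+(1-\mu)(2-3\mu)b+pb^{1+\mu}-p^2b^{1+2\mu}.$$

There are four sign changes. By Descartes' rule, which holds for real exponents [12], $R$ has at most four zeros in $0<b<\infty$, counted with multiplicity. It has a double zero at $b=1$, is positive on both sides of it, and is negative as $b\to0$ and as $b\to\infty$. So it has exactly one zero in $(0,1)$.

Let $b_*\in(0,1)$ be the point where the trial function reaches $k_\infty$. There $Y=4\mu-3\mu^2>0$. Also $X>0$, since $X$ vanishes at $q=p$ and decreases in $q$ for $q\ge1/k_\infty$. Hence $R(b_*)>0$, and $R\ge0$ on $[b_*,1]$. As $k\le k_\infty$, Eq. (11) gives

$$k\le\min\left(k_\infty,\ b^{-\mu_2}/p\right). \tag{17}$$

*Case $p>2$.* Take $q=p\zeta^{3/2}$ with $\zeta=(1-\frac23m\tau)^{-1}\ge1$. Then

$$X=1+m\zeta+p\zeta^{3/2}+E\zeta^3-K\zeta^6,\qquad Y=-1-4m\zeta-\tfrac53m^2\zeta^2+(p^2+E)\zeta^3-K\zeta^6 .$$

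The matching condition is

$$m\,(9+3p+5m+2E)=(p-2)(1+p). \tag{18}$$

Its positive root is $m_2\equiv-\mu_2$. Since $K=1+m+p+E$, we have $X\le0$. The inequality $1/(e^\tau-1)\ge1/\tau-1/2$ then yields

$$R/t\le Z\equiv X/\tau-X/2+Y .$$

The function $Z/\zeta^3$ is concave in $\zeta$, for two reasons.

- $(Y-X/2)/\zeta^3$ is a constant minus a positive combination of $\zeta^{-3},\zeta^{-2},\zeta^{-3/2},\zeta^{-1},\zeta^3$.
- Since $1/\tau=\frac23m\zeta/(\zeta-1)$, the function $-X/(\tau\zeta^3)$ is a positive combination of $(\zeta^4-\zeta^{i-2})/(\zeta-1)$ with $i=0,1,\frac32,3$. Each of these is a sum of integer powers of $\zeta$, plus $1/(\zeta+\sqrt\zeta)$ when $i=\frac32$, and so is convex.

By Eq. (18), $Z=-m\tilde B\tau+O(\tau^2)$, where

$$\tilde B=\tfrac12p-2+E+mG,\qquad G=\tfrac52p-\tfrac{11}3+\tfrac83E+\tfrac{10}9m .$$

From $E>1/(p-1)$ we get $\frac12p-2+E>-(p-2)/2$. We also get

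$$6G-(9+3p+5m+2E)>12p+\frac{14}{p-1}-31>0,$$

so $mG>(p-2)/2$ by Eq. (18). Thus $\tilde B>0$, and concavity gives $Z\le0$. The trial function vanishes at the end of its interval, so Eq. (11) yields

$$k\ge\max\left(k_\infty,\ (1-\tfrac23m_2\tau)_+^{3/2}/p\right). \tag{19}$$

#### 3. The resulting solution

The two values of $\mu$ are close: $|\mu_2|<\frac65|\mu_1|$. To see this, evaluate the left side of Eq. (16) or (18) at $\frac65\mu_1$ and subtract the right side, using Eq. (13).

For $p<2$ the difference is

$$\mu_1\left[\frac{0.4}{p-1}-0.6(2-p)-0.08\mu_1-\frac{0.88\mu_1}{p^2-1}\right].$$

It is positive, because $\mu_1<(2-p)/5$ and $(2-p)(p-1)\le1/4$ make the subtracted terms smaller than $0.25/(p-1)$ in total. For $p>2$ the difference exceeds $|\mu_1|\,[0.6(p-2)-2.8|\mu_1|]>0$.

Now let $(p,\mu)$ belong to the exact soliton. Consider a trial function with the same $p$ and with parameter $\hat\mu$, which is a lower bound at its own mismatch $\hat\alpha$. If $\mu<\hat\mu$, then $\alpha>\hat\alpha$ by Eq. (12). Since $k$ is nondecreasing in $\alpha$, it lies above the trial function and touches it at $\theta=0$. This forces $\mu\ge\hat\mu$, a contradiction. Hence $\mu\ge\hat\mu$, and upper bounds give the opposite inequality. So $\mu$ lies between $\mu_1$ and $\mu_2$, and *for every soliton of the family*

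$$\boxed{\ \alpha=\frac{4\,[1+p-\lambda\mu_1(p)]}{p^2(p^2-1)},\qquad p=\frac1{w_m-1},\qquad 1\le\lambda\le\frac65\ } \tag{20}$$

with $\mu_1$ given by Eq. (14).

The relation of Ref. [4] is the choice $\lambda=0$, which is therefore exact only at $\alpha=1$. The choice $\lambda=12/11$ differs from any $\lambda\in[1,6/5]$ by at most $\lambda/11$. Hence *at every peak amplitude, Eq. (20) with $\lambda=12/11$ gives the mismatch with an error at least eleven times smaller than Eqs. (2).*

Conversely, let $\alpha$ be given. With $\mu=\lambda\mu_1$ or $\mu=\mu_2$, the right side of Eq. (12) runs continuously from $\infty$ to $0$ as $p$ runs from $1$ to $\infty$. It exceeds 1 exactly when $p<2$. So each version has a root on the appropriate side of $p=2$. By the bounds above and monotonicity in $\alpha$, the exact $p$ lies between the roots of Eq. (20) for $\lambda=1$ and $\lambda=6/5$.

For the inner bound ($\lambda=1$, $\mu=\mu_1$), Eqs. (3) integrate to

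$$x=p\,[(1-\mu)\theta+\mu\tanh\theta],\qquad u=u_m({\rm sech}\,\theta)^{p(1-\mu)}e^{-\frac12p\mu\tanh^2\theta},$$

$$w=\Big[1+\frac1{p(1-\mu\tanh^2\theta)}\Big]{\rm sech}^2\theta,\qquad u_m^2=\frac{\alpha(1+p)^2}{p}. \tag{21}$$

By Eq. (12), $p_S-p$ has the sign of $\mu$. The function $k$ of this solution therefore *lies between $k_S$ and the exact $k$, and is strictly closer to the latter, at every $\theta$* with $-\mu t\le1$. This region is the whole line when $p\le7$, and in particular for all $\alpha\ge0.016$. Equations (17) and (19) enclose the exact $k$ from the other side.

### E. Successive approximations

To reach arbitrary accuracy we linearize Eq. (7) repeatedly [11]:

$$Lg_{n+1}=F(g_n)+V(g_n)(g_{n+1}-g_n), \tag{22}$$

with $g_{n+1}$ even and bounded. Here

$$V(g)=\partial F/\partial g=3(b-t)+bq-(t+A)q^2+5Aq^4 .$$

In this subsection $g$, $k$ and $q$ without an index refer to the exact solution. We put $k_n=g_n^{2/3}$ and $q_n=1/k_n$.

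#### 1. Starting function

For $\alpha\ge1$ we take $k_0=k_S$. The ratio $k_S/k_\infty$ equals $\sqrt{(1-k_S)/k_S}$ for $\alpha\le4$, and $k_S$ for $\alpha\ge4$. It is smallest at $\alpha=4$, where it exceeds $2/3$.

For $\alpha<1$ we take $q_0^2=p_0^2+t/A$ with $p_0^2=\frac54p_S^2$. Then $\xi\equiv Ap_0^2(p_0-1)\ge(5/4)^{3/2}$, and

$$R=(1+q_0)b-Ap_0^2(q_0^2-1)+\frac{b(1-7t)}{2Aq_0^2}-\frac{7tb^2}{4A^2q_0^4}\le(1+p_0)(1-\xi)+\frac{p_0-1}{2\xi}<0 .$$

From $q\ge p_S$ and Eq. (10), $q_0^2\le\frac94q^2$.

In both cases $R[k_0]\le0$ and $\frac23k\le k_0\le k$. Hence $\frac12g\le g_0\le g$.

#### 2. Properties of the nonlinearity

For $0<y\le g$, Eq. (10) and $k\le1$ give $(t+A)y^{4/3}\le2A$. It follows that

$$W(y)\equiv-\frac{\partial V}{\partial y}=\tfrac23by^{-5/3}-\tfrac43(t+A)y^{-7/3}+\tfrac{40}3Ay^{-11/3}$$

is positive and that $y^4W(y)$ is increasing. In particular, $F$ is concave on $(0,g]$.

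For $\alpha\ge1$ we have $q\ge1$ and $Aq^2\ge1$. For $\alpha\le1$ we have $q\ge2$ and $Aq^2(q-1)\ge1$. In both cases $Aq^3\ge1$, so $gW(g)\le14Aq^4$. The same inequalities, with Eq. (10), show that

$$N\equiv V(g)-3Q=Aq^4\Big[8-\frac{4t}{Aq^2}-\frac4{q^2}-\frac{2b}{Aq^3}\Big]$$

is positive at every finite $\theta$ and satisfies $N\ge c_\alpha Aq^4$. Here $c_\alpha=2$ for $\alpha\le1$, and $c_\alpha=4[1-\min(A,1/A)]$ for $\alpha>1$.

#### 3. Convergence

Assume that $g_0\le g_n\le g$ and $R[k_n]\le0$. Put

$$e_n=g-g_n,\qquad V_n=V(g_n),\qquad d=V_n-V(g)=\int_{g_n}^gW\,dy\ge0 .$$

Then $(V_n-L)g=(N+d)g$.

This identity yields a maximum principle: an even function $f$ that is bounded above and satisfies $(V_n-L)f\le0$ is nonpositive. Indeed, $\Omega=(f'g-fg')\,{\rm sech}^4\theta$ increases wherever $f>0$. If $f$ were positive somewhere, there would be a point with $f>0$ and $\Omega\ge0$. Beyond it, $(f/g)'=\Omega\cosh^4\theta/g^2$ would make $f$ unbounded.

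By concavity, $g_n$ and $g$ are lower and upper solutions of the linear equation (22). An iteration of the type (8) therefore provides a solution with $g_n\le g_{n+1}\le g$. It is unique by the maximum principle. Concavity also gives $R[k_{n+1}]\le0$, so the induction continues. The error obeys

$$(V_n-L)e_{n+1}=\Delta\equiv\int_{g_n}^g(g-y)W(y)\,dy. \tag{23}$$

Let $\varepsilon=e_n/g$ and $\varepsilon_n=\sup_\theta\varepsilon$. Since $y^4W$ increases and $g-y$ decreases, the mean of $g-y$ with weight $W$ is at most its mean with weight $y^{-4}$. Computing the latter, we get

$$\frac{\Delta}{g}\le d\,\frac{\varepsilon(3-\varepsilon)}{2(3-3\varepsilon+\varepsilon^2)}\le d\,\frac{3\varepsilon}{6-4\varepsilon}.$$

We now compare $e_{n+1}$ with a multiple of $g$ in Eq. (23). This gives $\varepsilon_{n+1}\le3\varepsilon_n/(6-4\varepsilon_n)$, so $1/\varepsilon_n-2/3$ at least doubles at each step. Since $\varepsilon_0\le1/2$,

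$$\varepsilon_n\le\frac{3}{2+2^{n+2}} .$$

Bernoulli's inequality gives $1-(1-\varepsilon)^{2/3}\le2\varepsilon/(3-\varepsilon)$. Therefore, *for every $\alpha>0$ and all $\theta$*,

$$\boxed{\ (1-\delta_n)\,k\le k_n\le k,\qquad \delta_n<2^{-n-1}.\ } \tag{24}$$

The convergence eventually becomes much faster. From $W(y)\le W(g)(g/y)^4$ we have

$$\Delta\le\frac{7Aq^4\,\varepsilon\,e_n}{(1-\varepsilon)^3}.$$

Comparison with a multiple of $g$ now gives quadratic convergence for all $\alpha\neq4$:

$$\varepsilon_{n+1}\le\frac7{c_\alpha}\,\frac{\varepsilon_n^2}{(1-\varepsilon_n)^3}. \tag{25}$$

A weighted estimate covers all $\alpha\ge1$, including $\alpha=4$. In this range $(Aq^2-1)(q^2-1)\ge0$, so

$$\frac{(V_n-L)\cosh^2\theta}{\cosh^2\theta}\ge1+bq-(t+A)q^2+5Aq^4\ge4Aq^4 .$$

Comparison with a multiple of $\cosh^2\theta$ shows that $\omega_n=\sup_\theta(b\,e_n)$ satisfies

$$\omega_{n+1}\le\frac{7\varepsilon_n}{4(1-\varepsilon_n)^3}\,\omega_n. \tag{26}$$

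Since $k_n\ge1/2$ here, $\omega_n$ bounds the error of $w$ at equal $\theta$. Equations (25) and (26) thus show that the error of $w_m$ is at most $\Gamma^{n+1}2^{-n^2/2}$ for all $\alpha>0$, with an absolute constant $\Gamma$.

#### 4. Errors of the profiles

Let $u_n,w_n$ be obtained from $k_n$ by Eqs. (3), and write $\delta=\delta_n$. For $x\ge0$, Eq. (24) gives

$$\theta((1-\delta)x)\le\theta_n(x)\le\theta(x).$$

It also gives $u_m\le u_n(0)\le u_m/\sqrt{1-\delta}$, because $k\le1$. We now use $u_x/u=-\tanh\theta$ and the decrease of $w$. For all $x$,

$$u(x)\le u_n(x)\le\frac{u((1-\delta)x)}{\sqrt{1-\delta}},\qquad \Big(1-\frac\delta2\Big)w(x)\le w_n(x)\le w((1-\delta)x). \tag{27}$$

Consequently $P_u$, $P_w$, the total power and the normalized Hamiltonian all have relative errors at most $(1-\delta_n)^{-2}-1$.

### F. Soliton tails

Being monotone and bounded, $k$ has a limit as $\theta\to\infty$. Boundedness and Eq. (7) give

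$$g'=-\cosh^4\theta\int_\theta^\infty F\,{\rm sech}^4\tilde\theta\,d\tilde\theta .$$

So $g'$ tends to $-\frac14\lim F$, and this limit must vanish. The only zero of $Q$ at $t=1$ in the range of $k$ is $k_\infty$. Hence $k\to k_\infty$ and $s\to\min(2,\sqrt\alpha)$.

The outer bounds (17) and (19) reproduce this SH decay rate for every $\alpha$. For $\alpha>1$, the rate $2k_S$ of Eqs. (2) is always too small.

### G. Comparison with earlier results

The table compares Eqs. (2) with the enclosures implied by Eq. (20). Its entries are values of these algebraic formulas, with the intervals rounded outward. In the limit $\alpha\to0$ we used $\mu_1/p\to-1/5$.

| $\alpha$ | quantity | Eqs. (2) | exact value lies in |
|---|---|---|---|
| $4$ | $w_m$ | 1.6823 | [1.6859, 1.6868] |
| $4$ | $u_m$ | 4.0733 | [4.0708, 4.0713] |
| $0.2$ | $w_m$ | 1.3234 | [1.3183, 1.3193] |
| $0.2$ | $u_m$ | 1.0407 | [1.0442, 1.0450] |
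| $\to0$ | $(w_m-1)\alpha^{-1/3}$ | 0.6300 | [0.5863, 0.5929] |
| $\to0$ | $u_m\alpha^{-1/3}$ | 1.2599 | [1.2987, 1.3060] |

At phase matching, the midpoint of the interval gives $w_m$ to better than 0.03%, while Eqs. (2) are off by more than 0.2%. As $\alpha\to0$, the midpoint gives $u_m$ to better than 0.3%, while Eqs. (2) are off by about 3%.

## III. Concluding remarks

We have reduced the planar two-wave soliton problem to the single equation (7), in which the sign of the residual of a trial function determines the sign of its error. The solution of Ref. [4] is a constant bound in this scheme. It underestimates the SH peak for every $\alpha>1$ and overestimates it for every $\alpha<1$.

One additional parameter gives the elementary profiles (21) and the relation (20), which reduces the error in the mismatch at a given amplitude by a factor of at least eleven. Further accuracy costs one linear equation per step, and the bounds (24) and (27) hold for all mismatches and across the whole beam.

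The reduction relies on the first integral of Eqs. (1) and on the presence of only two fields. It does not cover the three-wave and bulk solitons also treated in Ref. [4].
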